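\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Uu}{\mathcal{U}}
\newcommand{\sh}[1]{\langle #1\rangle}
\newcommand{\sHom}{\underline{\mathrm{Hom}}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\per}{per}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{Cyclic Nakayama algebras and fractionally Calabi--Yau monomial algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
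We classify the twisted fractionally Calabi--Yau algebras among the cyclic Nakayama algebras: they are exactly the self-injective ones. For any other Gorenstein cyclic Nakayama algebra, the Betti numbers of the powers of the Serre functor grow at least linearly. We then study twisted fractionally Calabi--Yau monomial algebras of infinite global dimension. We show that the quiver of such an algebra has exactly one cycle, and we give a formula for its Calabi--Yau dimension, which is always less than two. If it has no simple projective and no simple injective module, then it is a self-injective Nakayama algebra.
\end{abstract}

\subjclass[2020]{Primary 16G20, 16E35; Secondary 16E65, 18G80}

\maketitle

\section{Introduction}

Fix a field $k$. In this paper an \emph{algebra} is a quotient $A=kQ/I$, where $Q$ is a finite connected quiver and $I$ is an admissible ideal. It is called \emph{monomial} if $I$ is generated by paths. The simplest monomial algebras with an oriented cycle are the \emph{cyclic Nakayama algebras}, whose quiver is
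$$0\longrightarrow 1\longrightarrow\cdots\longrightarrow n-1\longrightarrow 0\qquad(n\geq1).$$
Their modules and their singularity categories are known explicitly, see \cite{Ringel,Shen:sing}. Much less is known about their categories of perfect complexes.

If $A$ is Gorenstein, then the category $\per A$ of perfect complexes has a Serre functor, the derived Nakayama functor $\nu$. Following Herschend and Iyama \cite{HI}, one calls $A$ \emph{twisted fractionally Calabi--Yau} if some power $\nu^h$, $h\geq1$, agrees with a shift $[m]$ up to the twist by an automorphism of $A$. The quotient $m/h$ is its \emph{Calabi--Yau dimension}. If no twist is needed, $A$ is \emph{fractionally Calabi--Yau}. Self-injective algebras are twisted fractionally Calabi--Yau of dimension zero. The Nakayama algebras with a linear quiver provide many further examples, such as $k\mathbb{A}_{(a-1)(b-1)}/\rad^a$, see \cite{KLM,Ladkani}.

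The property has two homological descriptions. The trivial extension of $A$ is twisted periodic if and only if $A$ is twisted fractionally Calabi--Yau of finite global dimension \cite{CDIM}. In any global dimension, $A$ is twisted fractionally Calabi--Yau if and only if one of its replicated algebras $A^{(i)}$, $i>0$, is minimal Auslander--Gorenstein \cite[Theorem 1.5]{CIM}.

In the same paper, Chan, Iyama and Marczinzik point out that the classification of twisted fractionally Calabi--Yau algebras is open even for special classes; their example is the class of linear Nakayama algebras. They also note that the test by trivial extensions is not available in infinite global dimension, where even the case $(m,h)=(1,2)$ is open. Our purpose is to solve the classification problem for the following two classes (see Theorems \ref{thm:nak} and \ref{thm:mon}).
\begin{itemize}
\item[-] A cyclic Nakayama algebra is twisted fractionally Calabi--Yau if and only if it is self-injective.
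\item[-] A monomial algebra of infinite global dimension without simple projective and simple injective modules is twisted fractionally Calabi--Yau if and only if it is a self-injective Nakayama algebra.
\end{itemize}
Thus the many linear examples have no cyclic analogues.

Once sources and sinks are allowed, there are new examples. We prove that every twisted fractionally Calabi--Yau monomial algebra of infinite global dimension consists of one oriented cycle with trees attached. Its Calabi--Yau dimension is
$$\frac{m}{h}=\Big(2-\frac{2}{L}\Big)\Big(1-\frac{p}{n}\Big),$$
where $n$ is the number of vertices, and the integers $p$ and $L$ are read off from the relations along the cycle. We do not determine which trees can occur. Linear Nakayama algebras, and the other monomial algebras of finite global dimension, are not treated here.

The usual obstruction to the fractional Calabi--Yau property is a non-periodic Coxeter matrix. This is too weak for our purpose (see Remark \ref{rem:45}), so we keep track of the grading by path length. Then $\nu$ acts on the Grothendieck group by a matrix of Laurent polynomials. The determinant of this matrix measures how fast $\nu$ lowers degrees on average. If $\nu$ is periodic up to shift, then all projective modules must move at this average speed (see Proposition \ref{prop:growth}).

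The main point is to exhibit a faster motion. For a cyclic Nakayama algebra we find a term in the traces of the powers of this matrix which cannot cancel (see Proposition \ref{prop:trace}). Its exponent is given by the rotation number of the map which sends the socle of an indecomposable injective module to its top. A counting argument shows that this number exceeds the average speed unless the algebra is self-injective. For monomial algebras we use in addition the grading by the free group on the arrows, and the action of $\nu$ on the singularity category.

The paper is organized as follows. Section 2 fixes notation and collects known facts. In Section 3 we relate the graded Coxeter matrix to the growth of $\nu$. As a by-product we answer a question of Mr\'oz \cite{Mroz} on Coxeter polynomials in the positively graded case. Section 4 contains the classification for cyclic Nakayama algebras. In Section 5 we describe the action of $\nu$ on the singularity category of a Gorenstein monomial algebra with one cycle. The results on monomial algebras are proved in Section 6.

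Modules are finitely generated right modules, paths are composed from left to right, and $D=\Hom_k(-,k)$. For a vertex $x$ we write $P_x=e_xA$ and $I_x=D(Ae_x)$. The syzygy $\Omega M$ is the kernel of a projective cover of $M$.

\section{Preliminaries}

\subsection{The Nakayama functor}

An algebra $A$ is \emph{Gorenstein} if it has finite injective dimension on both sides. In this case $\nu=-\otimes^{\mathbf L}_ADA$ is an autoequivalence of the bounded derived category and of $\per A$, and $\nu P_x=I_x$, see \cite{Happel}. Being Gorenstein is part of the definition of a twisted fractionally Calabi--Yau algebra. For such an algebra the defining condition is equivalent to
\begin{equation}\label{eq:def}
\nu^h(A)\cong A[m],
\end{equation}
see \cite{HI,CDIM}. The pair $(m,h)$ may be replaced by any positive multiple.

A bounded complex of projective modules is \emph{minimal} if the entries of its differentials lie in $\rad A$. Each perfect complex is isomorphic to a minimal one, which is unique up to isomorphism of complexes. We denote by $\beta_j(A)$ the total number of indecomposable summands in the terms of the minimal complex of $\nu^j(A)$. By \eqref{eq:def}, this sequence has a bounded subsequence if $A$ is twisted fractionally Calabi--Yau.

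\subsection{Gradings}\label{sec:gradings}

Suppose that each arrow has a degree in a group $G$, and that $I$ is homogeneous. We call $A$ \emph{positively graded} if $G=\ZZ$ and all arrows have positive degree. A monomial algebra is positively graded by path length, and this is the $\ZZ$-grading we always use for it. It is also graded by the free group on its arrows.

For a graded module $M$ and $g\in G$, the shift $M\sh{g}$ is defined by $M\sh{g}_{gg'}=M_{g'}$. Hence $P_x\sh{g}$ is generated in degree $g$, and the morphisms of graded modules between projectives are
\begin{equation}\label{eq:hom}
\Hom^G(P_y\sh{g'},P_x\sh{g})=(e_xAe_y)_{g^{-1}g'}.
\end{equation}
The bimodule $DA$ is graded by $(DA)_g=D(A_{g^{-1}})$. If $A$ is Gorenstein, then $\nu$ acts on graded perfect complexes. It commutes with the degree shifts and with forgetting the grading. It is fully faithful, because the ungraded morphism space between two graded perfect complexes $X,Y$ is $\bigoplus_g\Hom^G(X\sh{g},Y)$.

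Each graded perfect complex is isomorphic to a minimal complex of graded projectives, and this complex stays minimal when the grading is forgotten. For $G=\ZZ$, a graded module is indecomposable if and only if it is so as an ungraded module, and the grading of an indecomposable module is unique up to shift \cite{GG}.

\subsection{Gorenstein projective modules}\label{sec:GP}

Let $A$ be Gorenstein and positively graded. We recall the following from \cite{Buchweitz}; the statements hold with or without the grading. A module $M$ is \emph{Gorenstein projective} if $\Ext^i_A(M,A)=0$ for all $i>0$. All sufficiently high syzygies are Gorenstein projective. The stable category of these modules is equivalent to the singularity category, with $[1]=\Omega^{-1}$. In particular, $\Omega$ permutes the isomorphism classes of indecomposable non-projective Gorenstein projective modules.

Write $\sHom$ for the morphisms in the graded singularity category. The functor $\nu$ induces an autoequivalence of this category, and Auslander--Reiten duality reads
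\begin{equation}\label{eq:AR}
D\sHom(X,Y)\cong\sHom(Y,\nu X[-1]).
\end{equation}
We recall the argument. Let $X,Y$ be Gorenstein projective, and let $P^\bullet$ be a complete resolution with $X=\operatorname{Coker}(P^{-1}\to P^0)$. Put $Z=\operatorname{Ker}(\nu P^{-1}\to\nu P^0)$. Then $\nu P^\bullet$ is an acyclic complex of injectives, so $\nu X\cong Z[2]$ in the singularity category. Moreover,
$$D\sHom(X,Y)=DH^0\Hom^\ZZ(P^\bullet,Y)=H^0\Hom^\ZZ(Y,\nu P^\bullet)=\sHom(Y,Z[1]).$$

\subsection{The graded Coxeter matrix}

Let $A$ be positively graded with $n$ vertices. The \emph{graded Cartan matrix} $C(q)$, cf.\ \cite{Wilson}, has the entries
$$C(q)_{yx}=\sum_{d}\dim_k(e_xAe_y)_d\,q^d.$$
Its columns are the graded dimension vectors of the $P_x$. The columns of $C(q^{-1})^t$ are those of the $I_x$. We put
$$\Delta(q)=\det C(q),\qquad \delta=\deg\Delta(q).$$
Note that $\Delta(0)=1$.

The Grothendieck group of graded perfect complexes is a free $\ZZ[q^{\pm1}]$-module on the classes $[P_x]$, where $q$ acts as $\sh{1}$. If $A$ is Gorenstein, we denote by $\Psi=\Psi(q)$ the matrix of $\nu$ in this basis. Taking dimension vectors gives
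\begin{equation}\label{eq:psi}
C(q)\Psi(q)=C(q^{-1})^t.
\end{equation}
We call $-\Psi(q)$ the \emph{graded Coxeter matrix}. The characteristic polynomial of $-\Psi(1)$ is the \emph{Coxeter polynomial} of $A$.

\subsection{Cyclic Nakayama algebras}\label{sec:nak}

Let $A$ be a cyclic Nakayama algebra with vertex set $\ZZ/n$. For $a\in\ZZ$, let $c_a\geq2$ be the length of $P_a$, and put
$$f(a)=a+c_a.$$
The map $f$ is non-decreasing and satisfies $f(a+n)=f(a)+n$. A path from $a$ to $b\geq a$ is non-zero if and only if $b<f(a)$. The induced map on $\ZZ/n$ is due to Gustafson \cite{Gustafson}, and its graph is Ringel's resolution quiver \cite{Ringel}.

Let $\Uu\subseteq\ZZ$ be the set of integers whose residues lie on a cycle of this graph, and let $p\geq1$ be the number of these residues. We enumerate $\Uu$ increasingly as $(u_i)_{i\in\ZZ}$, so that $u_{i+p}=u_i+n$. The map $f$ permutes the residues of $\Uu$ and commutes with the translation by $n$. Hence it restricts to an increasing bijection of $\Uu$. So there is an integer $L\geq1$ with
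\begin{equation}\label{eq:L}
f(u_i)=u_{i+L}\qquad\text{for all }i,
\end{equation}
cf.\ \cite{Shen:res}. If $p=n$, then $c_a=L$ for all $a$, and $A$ is self-injective.

\section{Growth of the Nakayama functor}

In this section $A$ is a Gorenstein algebra with $n$ vertices. We first compute the determinant of $\Psi$. Then we show that any deviation from it forces the numbers $\beta_j(A)$ to grow.

\begin{lemma}\label{lem:det}
Let $A$ be positively graded, and let $\kappa\geq0$ be the multiplicity of $1$ as a root of $\Delta(q)$. Then $\det\Psi=(-1)^\kappa q^{-\delta}$.
\end{lemma}

\begin{proof}
By \eqref{eq:psi} we have $\Delta(q)\det\Psi=\Delta(q^{-1})$. Comparing the highest and the lowest exponents, we see that both of them equal $-\delta$ for the Laurent polynomial $\det\Psi$. Hence it is a multiple of $q^{-\delta}$. The coefficient is $\lim_{q\to1}\Delta(q^{-1})/\Delta(q)=(-1)^\kappa$.
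\end{proof}

\begin{proposition}\label{prop:growth}
Let $A$ be positively graded, with highest non-zero degree $w\geq1$. Let $r\geq1$ be an integer and $\rho$ a rational number. Assume that $q^{-jr\rho}$ has a non-zero coefficient in $\tr\Psi^{jr}$ for every $j\geq1$. Then
$$\beta_j(A)\geq1+\frac{j}{w}\,\Big|\rho-\frac{\delta}{n}\Big|\qquad\text{for all }j\geq1.$$
\end{proposition}

\begin{proof}
Fix $j$. Let $X_x$ be the graded minimal complex of $\nu^jP_x$, and decompose its terms into modules of the form $P_y\sh{d}$. We call $d$ the \emph{degree} of such a summand. Altogether there are $\beta_j(A)$ summands. Form a graph on them, joining two summands if their degrees differ by at most $w$.

We claim that this graph is connected. Since $\nu$ is fully faithful, each $X_x$ is indecomposable. By \eqref{eq:hom}, a non-zero entry of its differential involves two summands whose degrees differ by at most $w$. So the summands of $X_x$ lie in one component. Now let $x\to y$ be an arrow of degree $a$. Then $\Hom^\ZZ(X_y\sh{a},X_x)\neq0$. Hence there are summands of $X_y$ and $X_x$, of degrees $d'$ and $d$, with $0\leq d'+a-d\leq w$. As $1\leq a\leq w$, they are joined. Since $Q$ is connected, the claim follows.

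Consequently, all degrees lie in a real interval $J$ of length at most $w(\beta_j(A)-1)$. The columns of $\Psi^j$ are the classes of the $X_x$, so all exponents in $\Psi^j$ lie in $J$. Then the exponents of $\det\Psi^j$ lie in $nJ$, and Lemma \ref{lem:det} gives $-j\delta/n\in J$. The exponents of $\tr(\Psi^j)^r$ lie in $rJ$, and the assumption gives $-j\rho\in J$. The distance between these two points is at most the length of $J$.
\end{proof}

The next lemma will be used in Section 6.

\begin{lemma}\label{lem:lift}
Let $A$ be twisted fractionally Calabi--Yau and graded by a group $G$ as in Section \ref{sec:gradings}. After replacing $(m,h)$ by a multiple, there are elements $g_x\in G$ such that
$$\nu^hP_x\cong P_x\sh{g_x}[m]\qquad\text{and}\qquad g_x\deg(\alpha)=\deg(\alpha)\,g_y$$
for every vertex $x$ and every arrow $\alpha\colon x\to y$.
\end{lemma}

\begin{proof}
By \eqref{eq:def}, the functor $\nu^h[-m]$ permutes the ungraded modules $P_x$. Passing to a multiple, we may assume that it fixes them. Then the graded minimal complex of $\nu^hP_x[-m]$ consists of a single module $P_x\sh{g_x}$.

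Since $\nu$ is fully faithful, \eqref{eq:hom} shows that $g\mapsto g_x^{-1}gg_y$ permutes the finite set of degrees occurring in $e_xAe_y$. If $h$ is multiplied by $s$, then $g_x$ becomes $g_x^s$, and this permutation is replaced by its $s$-th power. For a suitable $s$ all these permutations are trivial.
\end{proof}

Mr\'oz asks whether the Coxeter polynomial of a Gorenstein algebra is always palindromic or antipalindromic, and for a criterion to distinguish the two cases \cite[Problems 3.12]{Mroz}. He settles this for gentle and for self-injective algebras. Lemma \ref{lem:det} gives the answer whenever there is a positive grading, in particular for all Gorenstein monomial algebras.

\begin{corollary}
If $A$ is positively graded, then its Coxeter polynomial $\chi$ satisfies $z^n\chi(z^{-1})=(-1)^\kappa\chi(z)$.
\end{corollary}

\begin{proof}
Put $\chi(z,q)=\det(z+\Psi(q))$. By \eqref{eq:psi}, $\Delta(q)\chi(z,q)=\det(zC(q)+C(q^{-1})^t)$. Transposing the matrix on the right, we get $z^n\Delta(q)\chi(z^{-1},q)=\Delta(q^{-1})\chi(z,q^{-1})$. Now divide by $\Delta(q)$, apply Lemma \ref{lem:det} and set $q=1$.
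\end{proof}

\section{Classification of fractionally Calabi--Yau cyclic Nakayama algebras}

Throughout this section $A$ is a cyclic Nakayama algebra with $n$ vertices, and we use the notation of Section \ref{sec:nak}. We determine the two numbers $\delta/n$ and $\rho$ of Proposition \ref{prop:growth}, and compare them.

The first one comes from the familiar description of the Cartan matrix by the resolution quiver, cf.\ \cite{ShenWu}.

\begin{lemma}\label{lem:delta}
We have $\delta=n(L-1)$.
\end{lemma}

\begin{proof}
Let $(v_x)_{x\in\ZZ/n}$ be the standard basis of $\ZZ[q]^n$. Define matrices $T$ and $F$ by $Tv_x=qv_{x+1}$ and $Fv_x=q^{c_x}v_{f(x)}$. Then $C(q)v_x=\sum_{i<c_x}T^iv_x$, hence $(1-T)C(q)=1-F$. We have $\det(1-T)=1-q^n$. The determinant of $1-F$ is the product of the factors $1-q^{\sum_{x\in Z}c_x}$, where $Z$ runs through the cycles of the resolution quiver. By \eqref{eq:L}, its degree is
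$$\sum_{i=0}^{p-1}(u_{i+L}-u_i)=\sum_{t=0}^{L-1}\sum_{i=0}^{p-1}(u_{i+t+1}-u_{i+t})=Ln.\qedhere$$
\end{proof}

For $a\in\ZZ$ we put
$$\gamma(a)=\min\{b\in\ZZ\mid f(b)>a\}.$$
From top to socle, the composition factors of $I_a$ belong to the vertices $\gamma(a),\gamma(a)+1,\dots,a$. The map $\gamma$ is non-decreasing, it commutes with the translation by $n$, and $\gamma(a)\leq a-1$. The induced map on $\ZZ/n$ has a cycle. So we can fix integers $a^*$ and $r,s\geq1$ with $\gamma^r(a^*)=a^*-sn$. We define the \emph{rotation number}
$$\rho=sn/r.$$

\begin{lemma}\label{lem:rho}
The following statements hold.
\begin{enumerate}
\item If $\gamma^j(b)\leq b-t$ for some $b\in\ZZ$, $j\geq0$ and $t\in n\ZZ$, then $t\leq j\rho$.
\item We have $\rho\geq1$ and $\rho\geq n(L-1)/p$.
\item If $A$ is not self-injective, then $\rho-(L-1)\geq1/n$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Translating $a^*$ by a multiple of $n$, we may assume $a^*\leq b$. For every $i\geq1$, monotonicity gives
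$$a^*-ijr\rho=\gamma^{ijr}(a^*)\leq\gamma^{ijr}(b)\leq b-irt.$$
Divide by $ir$ and let $i$ tend to infinity.

(2) The first inequality follows from $\gamma(a)\leq a-1$. For the second one, we claim that each interval $[\gamma(a),a)$ contains at least $L-1$ points of $\Uu$. Put $b=\gamma(a)-1$, so that $f(b)\leq a$. Choose $i$ with $u_i\leq b<u_{i+1}$. Then
$$\gamma(a)\leq u_{i+1}\qquad\text{and}\qquad u_{i+L}=f(u_i)\leq f(b)\leq a.$$
Hence $u_{i+1},\dots,u_{i+L-1}$ lie in the interval, as claimed.

The $r$ intervals $[\gamma^{i+1}(a^*),\gamma^i(a^*))$, $0\leq i<r$, form a partition of $[a^*-sn,a^*)$. The latter contains exactly $sp$ points of $\Uu$. Thus $sp\geq r(L-1)$.

(3) For $L=1$ use $\rho\geq1$. For $L\geq2$, note that $p<n$ and $\rho-(L-1)\geq(L-1)(n-p)/p$.
\end{proof}

The following non-cancellation property is the key to this section.

\begin{proposition}\label{prop:trace}
Let $A$ be Gorenstein and let $j$ be a positive multiple of $r$. Then the coefficient of $q^{-j\rho}$ in $\tr\Psi^j$ is positive.
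\end{proposition}

\begin{proof}
For $b<b'\leq f(b)$, let $M[b,b')$ be the uniserial module with composition factors $b,\dots,b'-1$, from top to socle. Its projective cover is $P_b$. Its syzygy is $M[b',f(b))$, which is zero if $b'=f(b)$. Since $I_a=M[\gamma(a),a+1)$, the minimal graded projective resolution of $I_a$ has the terms $P_{b_i}\sh{b_i-a}$, where
$$b_0=\gamma(a),\qquad b_1=a+1,\qquad b_{i+2}=f(b_i).$$
The resolution is finite, and the $b_i$ occurring in it increase strictly. Put $\psi(b_i,a)=(-1)^i$ for these $b_i$, and $\psi(b,a)=0$ for all other integers $b$. Then
\begin{equation}\label{eq:steps}
\psi(\gamma(a),a)=1,\qquad\text{and}\qquad\psi(b,a)\neq0\ \text{ implies }\ b=\gamma(a)\text{ or }b>a.
\end{equation}
Moreover $\psi(b+n,a+n)=\psi(b,a)$, and $[I_a]=\sum_b\psi(b,a)q^{b-a}[P_b]$.

Observe that $j\rho\in n\ZZ$. Therefore the coefficient in question is
$$\sum\psi(a_j,a_{j-1})\cdots\psi(a_2,a_1)\psi(a_1,a_0),$$
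where the sum runs over all sequences of integers with $0\leq a_0<n$ and $a_j=a_0-j\rho$.

Consider a sequence with a non-zero contribution. By \eqref{eq:steps}, we have $a_{i+1}\geq\gamma(a_i)$ for all $i$. Suppose that $a_{i+1}>a_i$ for some $i$. Applying monotonicity to the other $j-1$ steps, we obtain
$$\gamma^{j-1}(a_0)\leq a_j=a_0-j\rho.$$
Now Lemma \ref{lem:rho}(1) gives $j\rho\leq(j-1)\rho$, which is absurd. Hence $a_{i+1}=\gamma(a_i)$ for all $i$, and the contribution is $1$. Such a sequence exists: take $a_0\equiv a^*$ modulo $n$.
\end{proof}

We can now prove our first main result.

\begin{theorem}\label{thm:nak}
Let $A$ be a Gorenstein cyclic Nakayama algebra with $n$ vertices and Loewy length $\ell$. Then the following are equivalent.
\begin{enumerate}
\item $A$ is fractionally Calabi--Yau.
\item $A$ is twisted fractionally Calabi--Yau.
\item The sequence $(\beta_j(A))_{j\geq1}$ has a bounded subsequence.
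\item $A$ is self-injective.
\end{enumerate}
If these conditions fail, then $\beta_j(A)\geq1+\dfrac{j}{n(\ell-1)}$ for all $j\geq1$.
\end{theorem}

\begin{proof}
The implications (1)$\Rightarrow$(2)$\Rightarrow$(3) are clear.

Assume that $A$ is not self-injective. By Proposition \ref{prop:trace} we may apply Proposition \ref{prop:growth}, with $w=\ell-1$. Lemmas \ref{lem:delta} and \ref{lem:rho}(3) give
$$\rho-\delta/n=\rho-(L-1)\geq1/n.$$
This proves the lower bound, and hence (3)$\Rightarrow$(4).

Finally, let $A$ be self-injective. Then $A$ is the path algebra modulo all paths of length $\ell$. The sum of the coefficients of the paths of length $\ell-1$ is a Frobenius form. Its Nakayama automorphism is a rotation of the quiver, so $\nu^n$ is isomorphic to the identity. This proves (4)$\Rightarrow$(1).
\end{proof}

Combining this with the theorems of \cite{CIM} and \cite{CDIM} quoted in the introduction, we obtain the following. For the second part, note that a self-injective cyclic Nakayama algebra has infinite global dimension.

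\begin{corollary}
Let $A$ be a cyclic Nakayama algebra.
\begin{enumerate}
\item Some replicated algebra $A^{(i)}$, $i>0$, is minimal Auslander--Gorenstein if and only if $A$ is self-injective.
\item The trivial extension of $A$ is not twisted periodic.
\end{enumerate}
\end{corollary}

\begin{remark}\label{rem:45}
The ordinary Coxeter matrix does not suffice for Theorem \ref{thm:nak}. Take $n=2$ and $(c_0,c_1)=(4,5)$. This algebra is Gorenstein and not self-injective. One finds $p=1$, $L=2$, $\rho=4$ and
$$\Psi(q)=\begin{pmatrix}q^2&0\\q^{-3}-q&q^{-4}\end{pmatrix}.$$
Hence $\Psi(1)$ is the identity matrix, although $\beta_j(A)\geq1+3j/4$ by Proposition \ref{prop:growth}.
\end{remark}

\section{Gorenstein projective modules over monomial algebras}

In this section $A$ is a Gorenstein monomial algebra of infinite global dimension. Let $\xi$ be a non-zero path of positive length, ending at $y$. The kernel of the projective cover $P_y\to\xi A$ is spanned by the non-zero paths $\eta$ starting at $y$ with $\xi\eta=0$. Hence
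\begin{equation}\label{eq:syz}
\Omega(\xi A)=\bigoplus_\eta\eta A,
\end{equation}
where $\eta$ runs through those of these paths which have no proper initial subpath with the same property.

By a theorem of Chen, Shen and Zhou \cite{CSZ}, every indecomposable non-projective Gorenstein projective module is isomorphic to a module $\xi A$. So there are only finitely many. There is at least one, because some simple module has infinite projective dimension. Let $\xi_0A$ be any of them. By Section \ref{sec:GP}, all its syzygies are indecomposable. Thus \eqref{eq:syz} yields an infinite sequence of consecutive paths
\begin{equation}\label{eq:chain}
\xi_0,\xi_1,\xi_2,\dots\qquad\text{with}\qquad\Omega(\xi_iA)=\xi_{i+1}A.
\end{equation}

\begin{proposition}\label{prop:pos}
We have $\delta>0$.
\end{proposition}

\begin{proof}
By \eqref{eq:chain}, the minimal graded projective resolution of $\xi_0A$ is infinite, and each term is an indecomposable module $P_{x_i}\sh{d_i}$. The degrees $d_i$ increase strictly. The graded dimension vector of $\xi_0A$ equals $C(q)v$, where
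$$v=\sum_{i\geq0}(-1)^iq^{d_i}v_{x_i}$$
and $(v_x)$ is the standard basis. No two terms of $v$ cancel. If $\delta=0$, then $\Delta=1$, so $C(q)^{-1}$ has polynomial entries. Then $v$ would have only finitely many terms, a contradiction.
\end{proof}

For the rest of this section we assume that the underlying graph of $Q$ has exactly one cycle. This cycle is oriented, since $A$ has infinite global dimension. Let $n_0$ be its length and let $e$ be the sum of the idempotents of its vertices. A path between two of these vertices does not leave the cycle. Hence $N=eAe$ is a cyclic Nakayama algebra. We write $f$, $u_i$, $p$ and $L$ for the data attached to $N$ in Section \ref{sec:nak}.

The Cartan matrix of $A$ is block triangular. Its diagonal blocks are the Cartan matrix of $N$ and blocks $(1)$. So Lemma \ref{lem:delta} and Proposition \ref{prop:pos} give
\begin{equation}\label{eq:deltaN}
\delta=n_0(L-1),\qquad L\geq2.
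\end{equation}

For $i<j<i+L$, let $\xi_{ij}$ be the path of length $u_j-u_i$ which starts at $u_i$ and runs along the cycle. It is non-zero by \eqref{eq:L}. We put
$$M_{i,j}=\xi_{ij}A\subseteq P_{u_i}\sh{u_i}.$$
This module is generated in degree $u_j$, and
\begin{equation}\label{eq:shift}
M_{i,j}\sh{n_0}=M_{i+p,j+p}.
\end{equation}

The singularity categories of Gorenstein monomial algebras are known to be of type $\mathbb{A}$, see \cite{LZ,HU}. We need the following explicit form of this fact.

\begin{proposition}\label{prop:sing}
The following statements hold.
\begin{enumerate}
\item The indecomposable non-projective graded Gorenstein projective modules are the modules $M_{i,j}\sh{d}$ with $0\leq d<n_0$. Moreover, $\Omega M_{i,j}=M_{j,i+L}$.
\item For $0\leq d<n_0$, we have $\sHom(M_{i,j},M_{i',j'}\sh{d})\neq0$ if and only if $d=0$ and
$$i'\leq i<j'\leq j<i'+L.$$
\item In the graded singularity category,
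$$M_{i,j}[2]\cong M_{i-L,\,j-L}\qquad\text{and}\qquad\nu M_{i,j}\cong M_{i-L+1,\,j-L+1}.$$
\end{enumerate}
\end{proposition}

\begin{proof}
(1) By \eqref{eq:syz} and \eqref{eq:L}, $M_{j,i+L}$ is a direct summand of $\Omega M_{i,j}$. Iterating, $M_{i,j}\sh{Ln_0}$ is a direct summand of $\Omega^{2p}M_{i,j}$. So $M_{i,j}$ is not projective, and up to shift it is a summand of arbitrarily high syzygies. Hence it is Gorenstein projective. Its syzygy is then indecomposable, and therefore equal to $M_{j,i+L}$.

Conversely, consider a sequence \eqref{eq:chain}. An infinite path in $Q$ eventually runs along the cycle. So for large $t$ the path $\xi_t$ runs from $b_t$ to $b_{t+1}$, for integers $b_t$ with $b_{t+2}=f(b_t)$. It follows that $b_t\in\Uu$ for large $t$, so that $\xi_t$ is one of the $\xi_{ij}$. Since $\Omega$ permutes a finite set of isomorphism classes, we have $\xi_0A\cong\xi_tA$ for infinitely many $t$. The graded statement follows from Section \ref{sec:gradings} and \eqref{eq:shift}.

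(2) By (1), a morphism from $M_{i,j}$ to a graded module is given by an element of degree $u_j$ at the vertex $u_j$ which is annihilated by $\xi_{j,i+L}$. The part of $M_{i',j'}$ supported on the cycle has a basis indexed by the integers $b$ with $u_{j'}\leq b<u_{i'+L}$. The basis element with index $b$ lies in degree $b$ at the vertex $b$. So a non-zero morphism forces $d=0$ and $j'\leq j<i'+L$, and it is then unique up to a scalar. The annihilation condition says $u_{i+L}\geq u_{i'+L}$, that is, $i'\leq i$.

This morphism factors through a projective if and only if it lifts to the projective cover $P_{u_{j'}}\sh{u_{j'}}$ of $M_{i',j'}$. A lift must send the generator to the path from $u_{j'}$ to $u_j$. This path is annihilated by $\xi_{j,i+L}$ if and only if $u_{i+L}\geq u_{j'+L}$, that is, $i\geq j'$.

(3) The first formula follows from (1). The object $\nu M_{i,j}[-1]$ is indecomposable, and by \eqref{eq:AR} it receives a non-zero morphism from $M_{i,j}$. By (1) and (2) it is therefore of the form $M_{a,b}$. By (2), the pairs $(i',j')$ with $\sHom(M_{i,j},M_{i',j'})\neq0$ form the rectangle
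$$j-L+1\leq i'\leq i,\qquad i+1\leq j'\leq j,$$
and those with $\sHom(M_{i',j'},M_{a,b})\neq0$ form the rectangle
$$a\leq i'\leq b-1,\qquad b\leq j'\leq a+L-1.$$
The two rectangles are non-empty, and they coincide by \eqref{eq:AR}. Hence $a=j-L+1$ and $b=i+1$. Finally, $\nu M_{i,j}\cong\Omega^{-1}M_{a,b}=M_{b-L,a}$.
\end{proof}

\section{Fractionally Calabi--Yau monomial algebras of infinite global dimension}

We are ready to prove our second main result.

\begin{theorem}\label{thm:mon}
Let $A=kQ/I$ be a monomial algebra of infinite global dimension with $n$ vertices. Assume that $A$ is twisted fractionally Calabi--Yau of dimension $m/h$. Then the following hold.
\begin{enumerate}
\item The underlying graph of $Q$ has exactly one cycle, and this cycle is oriented.
\item If $p$ and $L$ are the invariants of the Nakayama algebra on this cycle, then $L\geq2$ and
$$\frac{m}{h}=\Big(2-\frac{2}{L}\Big)\Big(1-\frac{p}{n}\Big).$$
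In particular, $0\leq m/h<2$.
\item If $A$ has no simple projective and no simple injective module, then $A$ is a self-injective Nakayama algebra.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $G$ be the free group on the arrows, and choose $(m,h)$ and $g_x\in G$ as in Lemma \ref{lem:lift}. Thus $g_x\alpha=\alpha g_y$ for each arrow $\alpha\colon x\to y$. Consider the homomorphism $G\to\ZZ$ which sends every arrow to $1$. As $Q$ is connected, all $g_x$ have the same image $d$. So for the grading by path length we have
\begin{equation}\label{eq:graded}
\nu^hP_x\cong P_x\sh{d}[m]\qquad\text{for all }x.
\end{equation}
Hence $\Psi^h=(-1)^mq^d$. By Lemma \ref{lem:det} and Proposition \ref{prop:pos},
\begin{equation}\label{eq:d}
d=-h\delta/n\neq0.
\end{equation}
In particular, $g_x\neq1$.

(1) Fix a vertex $x$. Reading closed walks as words in the arrows and their inverses, we embed the fundamental group $\pi_1(Q,x)$ into $G$. The relations $g_x\alpha=\alpha g_y$ show that $g_x$ commutes with this subgroup. The centralizer of a non-trivial element of a free group is cyclic. So the free group $\pi_1(Q,x)$ has rank at most one. On the other hand, $Q$ contains an oriented cycle, since the global dimension is infinite. This proves (1).

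(2) By (1) we are in the situation of Proposition \ref{prop:sing}, and $L\geq2$ by \eqref{eq:deltaN}. We first extend \eqref{eq:graded} to all modules. The $h$-th derived tensor power of $DA$ is a complex of graded bimodules. By \eqref{eq:graded}, its only cohomology is a bimodule $B$ in degree $-m$, and $B\cong A\sh{d}$ as a graded right module. The left action defines a homomorphism of graded algebras $A\to\End_A(B)\cong A$. It is bijective, since $\nu$ is an equivalence. Therefore $\nu^h$ is the composite of $\sh{d}[m]$ with the twist by a graded automorphism of $A$.

This twist permutes the finitely many indecomposable graded Gorenstein projective modules which are generated in degree zero. Replacing $(m,h,d)$ by a multiple, we may assume that it fixes them, that $m$ is even, and that $n_0$ divides $d$. Then
$$\nu^hM_{0,1}\cong M_{0,1}\sh{d}[m]$$
in the graded singularity category. By Proposition \ref{prop:sing}(3) and \eqref{eq:shift}, this reads $M_{t,t+1}\cong M_{t',t'+1}$, where
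$$t=-h(L-1),\qquad t'=\frac{pd}{n_0}-\frac{mL}{2}.$$
Both modules are indecomposable and not projective, so they are isomorphic as graded modules. Comparing the degrees of their generators, we get $t=t'$. By \eqref{eq:d} and \eqref{eq:deltaN}, we have $d/n_0=-h(L-1)/n$. Hence
$$\frac{mL}{2}=h(L-1)\Big(1-\frac{p}{n}\Big),$$
which is the required formula. The inequalities follow from $1\leq p\leq n$.

(3) By (1), $Q$ is an oriented cycle with trees attached. If some vertex lies outside the cycle, then there is a vertex incident with only one arrow. It is a sink or a source, and gives a simple projective or a simple injective module. So under our assumption $Q$ is the cycle itself, and Theorem \ref{thm:nak} applies.
\end{proof}

\begin{remark}
The assumption in Theorem \ref{thm:mon}(3) cannot be omitted. Let $Q$ consist of a loop $\varepsilon$ at the vertex $1$ and an arrow $1\to2$, and let $A=kQ/(\varepsilon^2)$. The injective modules have the resolutions
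$$0\to P_2^2\to P_1\to I_1\to0,\qquad 0\to P_2\to P_1\to I_2\to0.$$
Applying $\nu$ to the two inclusions gives epimorphisms $I_2^2\to I_1$ and $I_2\to I_1$, with kernels $P_1$ and $P_2$. Hence $\nu^2(A)\cong A[1]$. Here $n=2$, $p=1$ and $L=2$, so the formula in (2) gives $1/2$, as it should.

More generally, take a cycle of length $n_0$ with radical square zero, and attach a tail with $t$ vertices so that the algebra is gentle. The formula gives $t/(n_0+t)$. This agrees with the description of discrete derived categories by Bobi\'nski, Gei\ss\ and Skowro\'nski \cite{BGS}.
\end{remark}

\begin{thebibliography}{99}

\bibitem{BGS} G.~Bobi\'nski, C.~Gei\ss\ and A.~Skowro\'nski, \emph{Classification of discrete derived categories}, Cent. Eur. J. Math. 2 (2004), 19--49.

\bibitem{Buchweitz} R.-O.~Buchweitz, \emph{Maximal Cohen--Macaulay modules and Tate cohomology}, Math. Surveys Monogr. 262, Amer. Math. Soc., 2021.

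\bibitem{CDIM} A.~Chan, E.~Darp\"o, O.~Iyama and R.~Marczinzik, \emph{Periodic trivial extension algebras and fractionally Calabi--Yau algebras}, arXiv:2012.11927.

\bibitem{CIM} A.~Chan, O.~Iyama and R.~Marczinzik, \emph{Fractionally Calabi--Yau algebras and cluster tilting}, arXiv:2604.19582.

\bibitem{CSZ} X.-W.~Chen, D.~Shen and G.~Zhou, \emph{The Gorenstein-projective modules over a monomial algebra}, Proc. Roy. Soc. Edinburgh Sect. A 148 (2018), 1115--1134.

\bibitem{GG} R.~Gordon and E.~L.~Green, \emph{Graded Artin algebras}, J. Algebra 76 (1982), 111--137.

\bibitem{Gustafson} W.~H.~Gustafson, \emph{Global dimension in serial rings}, J. Algebra 97 (1985), 14--16.

\bibitem{Happel} D.~Happel, \emph{On Gorenstein algebras}, in: Representation theory of finite groups and finite-dimensional algebras, Progr. Math. 95, Birkh\"auser, 1991, 389--404.

\bibitem{HI} M.~Herschend and O.~Iyama, \emph{$n$-representation-finite algebras and twisted fractionally Calabi--Yau algebras}, Bull. Lond. Math. Soc. 43 (2011), 449--466.

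\bibitem{HU} T.~Honma and S.~Usui, \emph{The stable category of Gorenstein-projective modules over a monomial algebra}, preprint, 2024.

\bibitem{KLM} D.~Kussin, H.~Lenzing and H.~Meltzer, \emph{Triangle singularities, ADE-chains, and weighted projective lines}, Adv. Math. 237 (2013), 194--251.

\bibitem{Ladkani} S.~Ladkani, \emph{On derived equivalences of lines, rectangles and triangles}, J. Lond. Math. Soc. 87 (2013), 157--176.

\bibitem{LZ} M.~Lu and B.~Zhu, \emph{Singularity categories of Gorenstein monomial algebras}, J. Pure Appl. Algebra 225 (2021), 106651.

\bibitem{Mroz} A.~Mr\'oz, \emph{On the Coxeter polynomial of a Gorenstein algebra}, arXiv:2612.13243.

\bibitem{Ringel} C.~M.~Ringel, \emph{The Gorenstein projective modules for the Nakayama algebras. I}, J. Algebra 385 (2013), 241--261.

\bibitem{Shen:res} D.~Shen, \emph{A note on resolution quivers}, arXiv:1211.5831.

\bibitem{Shen:sing} D.~Shen, \emph{The singularity category of a Nakayama algebra}, arXiv:1404.2451.

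\bibitem{ShenWu} D.~Shen and Y.~Wu, \emph{The magnitude for Nakayama algebras}, arXiv:2303.06553.

\bibitem{Wilson} G.~V.~Wilson, \emph{The Cartan map on categories of graded modules}, J. Algebra 85 (1983), 390--398.

\end{thebibliography}

\end{document}
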